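\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }
\newcommand{\result}[1]{\begin{center}\fbox{\parbox{0.92\textwidth}{#1}}\end{center}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{Energy-Momentum Conservation and the Existence of a Variational Principle for Interacting Fields}
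\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a converse of Noether's theorem which assumes neither a source form nor a prescribed relation between symmetries and conservation laws. Consider a consistent, translation invariant system of field equations in $n\ge4$ dimensions whose linearization describes free scalar fields, photons and gravitons. If it is analytic and has at most two derivatives in each term, then it is equivalent to an Euler-Lagrange system exactly when it has a conserved energy-momentum tensor. For more general free fields and any number of derivatives, we show in the sense of formal power series that conservation is equivalent to being variational up to explicit Jacobian terms. These terms begin in degree $n+1$, and we determine when they can be removed.
\end{abstract}

\section{Introduction}

We show that interacting field equations in $n\ge4$ dimensions which conserve energy and momentum come from a variational principle, apart from an explicit family of exceptional terms. These terms have at least $n$ derivatives and degree at least $n+1$. We first describe the background of the problem.

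Noether's theorem derives conservation laws from the symmetries of an action. Takens \cite{Tak} asked whether, conversely, symmetries together with conservation laws imply that an action exists. This would explain why the basic equations of physics are Euler-Lagrange equations. Affirmative answers are known, under suitable conditions on the symmetries, for scalar equations of second order \cite{Tak,AP1}, for systems of first order \cite{Poh}, and for polynomial systems of degree at most $n$ \cite{AP2}. They are also known for gauge fields at second order \cite{AP3,MPV} and for metrics at third order \cite{AP4}. Dafinger \cite{Daf} treated all second order systems with a transitive algebra of symmetries. Counterexamples of higher order are known as well, see for instance \cite{MPV}.

All these theorems share two hypotheses. First, the equations are given as a source form $F_\alpha\,du^\alpha\wedge dx$, so that each equation has already been normalized and assigned to a field. Second, the conservation law which belongs to a symmetry has the characteristic predicted by Noether's theorem. For translations this means that $u^\alpha_jF_\alpha$ is a divergence. If we multiply $F$ by an invertible matrix depending on the fields, then the second hypothesis is in general lost, although the solutions and the conserved quantities stay the same. In \cite[Section 7]{Daf} the removal of these hypotheses is put forward as the central open problem. It is asked there why they should hold, and whether equations with symmetries and conservation laws are always \emph{equivalent} to variational ones.

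This is a case of the multiplier problem of the calculus of variations. For partial differential equations that problem has been studied for special classes of second order \cite{AD,Hen,Bie}. In general, a conserved presymplectic current yields a Lagrangian, but its Euler-Lagrange equations may be weaker than the given system \cite{Kha}. The link between conserved stress tensors and actions is also discussed in physics \cite{Des,DP}.

We answer the question for translations and for interactions of relativistic free fields. Here is an informal version of the result. The exact statements are Theorems \ref{general} and \ref{two}.

\begin{theorem}\label{rough}
Let $n\ge4$ and let
\[
F=\cP u+(\text{nonlinear terms})=0
\]
be a consistent, translation invariant system. Here $\cP$ is a free field operator, for example a sum of Klein-Gordon, Dirac, Proca, Maxwell and linearized Einstein operators. Assume that there is a tensor $T^i_j$ which is conserved on solutions and whose quadratic part is the energy-momentum tensor of the free fields.
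\begin{enumerate}
\item Suppose that $\cP$ is a sum of Klein-Gordon, Maxwell and linearized Einstein operators, and that $F$ is analytic with at most two derivatives in each term. Then $M(u)F=E(L)$ for an invertible analytic matrix $M(u)$ and an analytic first order Lagrangian $L$.
\item In general there is an invertible operator $M$ such that, as formal power series in the fields,
\[
MF=E(L)+N(\omega).
\]
Here $N(\omega)$ is a sum of Jacobian expressions of degree at least $n+1$, determined by an $(n+1)$-form $\omega$ in the jet variables. Such terms cannot always be removed.
\end{enumerate}
\end{theorem}

Consistency means that the divergence identities of the free gauge fields survive the interaction, at least modulo the equations. If there are no gauge fields, it is no condition at all. The theorem goes beyond the earlier results in the following respects.
\begin{itemize}
\item The source form and the special characteristics are conclusions. We only identify the conserved tensor, through its value for weak fields.
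\item There is no bound on the number of fields or on the order of $T$, and in part 2 none on the order of $F$. The interaction need not be Lorentz invariant, and no gauge invariance is assumed for it.
\item The conclusion is also sufficient for conservation, and the obstruction to a Lagrangian is determined exactly. For $n=4$ all vertices with three, four or five fields are Lagrangian, and the first exception has six fields.
\item If a graviton couples to energy and momentum at the lowest order, then no conservation law has to be assumed (Corollary \ref{gravity}). Thus an action, which is a hypothesis in uniqueness theorems such as \cite{Wald,BDGH}, can be derived.
\end{itemize}
For equations with two derivatives we obtain the equivalence
\[
\text{`$F$ conserves energy and momentum'}\ \Longleftrightarrow\ \text{`$F$ has a variational multiplier'}.
\]

Our method translates the problem into one about polynomials in the momenta of $K$ plane waves. This translation goes back to Gel'fand and Dikii \cite{GD} and Shakiban \cite{Sha}. The degree bound $n$ is the on-shell counterpart of the bound in \cite{AP2}. The basic linear relation resembles the one in Weinberg's derivation of the equivalence principle \cite{Wei} and in the work of Zakharov and Schulman on additional integrals \cite{ZS}. Constructing interactions degree by degree is standard, see \cite{BH} and, without Lagrangians, \cite{KLS}. The main new step is that the Buchsbaum-Rim complex of the momenta remains exact on the mass shell, even in the presence of gauge fields.

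Section 2 shows the mechanism in an example, and Section 3 fixes the notation. The main theorems are stated in Section 4 and proved there in six steps. Steps 2 and 6 are longer and occupy Sections 5 and 6. Section 7 discusses the scope of the results, and the Appendix completes the example.

\section{An instructive example}

Consider two scalar fields with the equations
\[
F_1=\Box u+2a\,uv=0,\qquad F_2=\Box v+b\,u^2=0 .
\]
The cubic part of $u_jF_1+v_jF_2$ is $aD_j(u^2v)+(b-a)u^2v_j$. The free energy-momentum tensor can be corrected to a conserved one only if this expression is a divergence on free solutions. We test this on three plane waves whose momenta $p_1,p_2,p_3$ are null and add up to zero. The trilinear part of a divergence vanishes on such waves, while $u^2v_j$ gives a multiple of the $j$-th component of $p_3$. Hence $a=b$, and then $L=\frac12(u\Box u+v\Box v)+au^2v$ is a Lagrangian.

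In general, an interaction of $K$ waves is described by coefficients $A_1,\dots,A_K$, where $A_a$ is the force of the other waves on the $a$-th one. It is variational if $A_1=\dots=A_K$. It conserves energy and momentum if
\begin{equation}\label{mechanism}
\sum_aA_ap_a=0\quad\text{whenever the $p_a$ are on shell and}\quad\sum_ap_a=0 .
\end{equation}
For $K\le n+1$, generic momenta satisfy only one linear relation, and so \eqref{mechanism} forces the $A_a$ to be equal. For $K=n+2$, Cramer's rule gives a second relation. It leads to the following system for $n+2$ scalar fields $u^0,\dots,u^{n+1}$:
\begin{equation}\label{example}
\begin{aligned}
F_0&=(\Box-\mu_0)u^0,\\
F_a&=(\Box-\mu_a)u^a+(-1)^{n+1-a}\,u^0\,
\frac{\partial(u^1,\dots,\widehat{u^a},\dots,u^{n+1})}{\partial(x^1,\dots,x^n)},\quad a\ge1 .
\end{aligned}
\end{equation}
The nonlinear terms drop out of $\sum_au^a_jF_a$, because they form a determinant with two equal columns. So the free energy-momentum tensor is conserved exactly. In Lorentzian signature the system is hyperbolic and invariant under the proper Poincar\'e group. But the field $u^0$ acts on the other fields without any reaction.

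\begin{proposition}\label{counter}
Let $n\ge4$ and let the $\mu_a$ be distinct. Then no translation invariant formal Lagrangian has Euler-Lagrange expressions which generate the same differential ideal as \eqref{example}.
\end{proposition}

The proof is in the Appendix. Our main theorem says that Cramer's rule is the only source of such examples. The difficulty is that \eqref{mechanism} has to be solved by polynomials, on a singular variety, and with gauge fields whose number of polarizations depends on the momentum.

\section{Preliminaries}

Throughout, $n\ge4$. We fix a nondegenerate real quadratic form $p^2=\eta^{ij}p_ip_j$ of any signature and put $\Box=\eta^{ij}D_iD_j$. The fields $u=(u^1,\dots,u^m)$ are real and commuting. Repeated upper and lower indices are summed, and $f\cdot g=f_\alpha g^\alpha$.

\paragraph{Differential polynomials.} Let $\cA$ be the real polynomial ring in the jet variables $u^\alpha_J$, with the total derivatives $D_j$. Its elements do not depend on $x$, which expresses translation invariance. The \textbf{degree} of a monomial is its number of factors, and its \textbf{weight} is its total number of derivatives. We write $\cA_k$ for the homogeneous part of degree $k$. We put $\Div=\sum_iD_i\cA$, and $a\simeq b$ means that $a-b$ is a divergence.

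Let $E$ be the Euler-Lagrange operator, $\ell_a$ the linearization of $a$, and $*$ the formal adjoint. For $L\in\cA_k$ and $a,b\in\cA^m$ we have the standard identities \cite{Olv}
\begin{equation}\label{standard}
u_j\cdot E(L)\simeq0,\qquad u\cdot E(L)\simeq kL,\qquad E(a\cdot b)=\ell_a^*b+\ell_b^*a .
\end{equation}

\paragraph{Formal series and multipliers.} A \textbf{series} is a sum $\sum_{k\ge0}a_k$ with $a_k\in\cA_k$. The symbol $O(k)$ stands for a series without terms of degree less than $k$. Every differential function which is analytic at the zero jet defines a series.

An \textbf{operator} is a sum $M=\sum_{d\ge0}M_d$, where $M_d$ is a matrix differential operator of finite order with coefficients in $\cA_d$. A \textbf{multiplier} is an $m\times m$ operator with $M_0=1$. The geometric series shows that its inverse is a multiplier too.

For an $m$-tuple $F$ of series, the differential ideal $(F)$ consists of all $BF$, where $B$ is an operator with one row. A tuple is said to lie in $(F)$ if its components do. Multipliers do not change $(F)$.

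\paragraph{Free systems.} We identify $D_i$ with $p_i$ and constant coefficient operators with matrices over $\cD=\R[p_1,\dots,p_n]$.

\begin{definition}\label{adm}
An $m\times m$ matrix $\cP$ over $\cD$ with $\cP(-p)^T=\cP(p)$ is \textbf{admissible} if there are an $m\times r$ matrix $R$ over $\cD$ with $\cP R=0$, where $r\ge0$, and a finite set $\Sigma\subset\C$ containing $0$, such that
\begin{enumerate}
\item $R(p)$ is injective for all $p\in\C^n\setminus\{0\}$,
\item $\ker\cP(p)=\operatorname{im}R(p)$ for all $p\in\C^n$ with $p^2\notin\Sigma$.
\end{enumerate}
We call $p$ \textbf{on shell} if $p^2\in\Sigma$.
\end{definition}

The matrix $R$ generates the gauge transformations. Every self-adjoint operator whose determinant is a nonzero polynomial in $p^2$ is admissible with $r=0$. This covers the Klein-Gordon, Dirac, Proca and massive Fierz-Pauli operators.

The Maxwell operator is admissible with $(R\epsilon)_i=p_i\epsilon$, and the linearized Einstein operator with $(R\epsilon)_{ij}=p_i\epsilon_j+p_j\epsilon_i$. Indeed, for $p^2\ne0$ one can pass to the transverse gauge. There the two equations become $p^2A_i=0$ and $(p^2h_{ij}-(p^2\eta_{ij}-p_ip_j)\operatorname{tr}h)=0$, which have only the zero solution. Nonzero multiples and direct sums of admissible operators are admissible.

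We write $(\cP u)$ for the differential ideal of $\cA$ generated by the free equations, and $\equiv$ for congruence modulo this ideal. Let $\cM$ be the $\cD$-module of linear differential polynomials modulo the $D_J(\cP u)_\alpha$. Then $\cA/(\cP u)=\Sym\cM$.

\paragraph{Interacting systems.} An \textbf{interacting system} is an $m$-tuple of series $F=\cP u+O(2)$ with $\cP$ admissible. The free equations satisfy the identities $R^*\cP u=0$.

\begin{definition}
The system $F$ is \textbf{consistent} if $\cR F=0$ for some operator $\cR$ with $\cR_0=R^*$.
\end{definition}

This is the usual requirement that the interaction creates no new integrability conditions. It is void for $r=0$. It includes the case in which the covariant divergence of the equations vanishes only as a consequence of the equations themselves. If $F$ is consistent, then so is $MF$ for every multiplier $M$.

\paragraph{Energy-momentum tensors.} Since $\cP u=E(\frac12u\cdot\cP u)$, we can fix $\Theta^i_j\in\cA_2$ with
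\[
D_i\Theta^i_j=u_j\cdot\cP u .
\]
This is the canonical energy-momentum tensor of the free fields.

\begin{definition}
An \textbf{energy-momentum tensor} of $F$ is a family of series $T^i_j=\Theta^i_j+O(3)$ with $D_iT^i_j\in(F)$ for $j=1,\dots,n$.
\end{definition}

A current $S^i\in\cA$ is \textbf{trivial} if $S^i=D_lU^{il}+B^i\cP u$ with $U^{il}=-U^{li}$ and operators $B^i$. It would be enough to ask that the quadratic part of $T$ equals $\Theta$ up to trivial currents, because we can subtract $D_lU^{il}+B^iF$ from $T$. So the symmetric and the improved tensors are allowed as well.

\paragraph{Nambu terms.} Let $\Omega^s$ be the space of polynomial $s$-forms in the jet variables, with the exterior derivative $d$. In the degree of a form we count each $du^\alpha_J$ as one factor. Let $\iota_j$ be the antiderivation which vanishes on $\cA$ and satisfies $\iota_jdu^\alpha_J=u^\alpha_{Jj}$. The $\iota_j$ anticommute, they commute with the $D_i$, and
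\begin{equation}\label{cartan}
D_j=d\iota_j+\iota_jd .
\end{equation}
Integration by parts defines the map
\[
\cI:\Omega^1\to\cA^m,\qquad \cI\Big(\sum_Jc^J_\alpha\,du^\alpha_J\Big)_\alpha=\sum_J(-D)_Jc^J_\alpha .
\]
It vanishes on $\sum_iD_i\Omega^1$, and $\cI(dL)=E(L)$. Moreover $\theta-\cI(\theta)\cdot du\in\sum_iD_i\Omega^1$ for every $\theta\in\Omega^1$. The \textbf{Nambu term} of $\omega\in\Omega^{n+1}$ is
\[
N(\omega)=\cI(\iota_n\cdots\iota_1\omega).
\]
We use this name because of the Jacobian brackets in \cite{Nam}. For $\omega=u^0du^1\wedge\dots\wedge du^{n+1}$ we get the nonlinear terms of \eqref{example}. If $\omega$ has degree $k+1$, then $N(\omega)$ has degree $k$. Each of its monomials has weight at least $n$. Since $\iota_j\iota_n\cdots\iota_1=0$, we have
\begin{equation}\label{nambucons}
u_j\cdot N(\omega)\simeq0 .
\end{equation}

\paragraph{The obstruction spaces.} Let $\bar\Omega^s=\Sym\cM\otimes\Lambda^s\cM$ be the forms on the free equation. They are the quotient of the algebra of forms by the ideal generated by all $w=D_J(\cP u)_\alpha$ and $dw$. We define
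\[
\cO_k=\text{the part of degree $k+1$ of}\quad
\bar\Omega^{n+1}\Big/\Big(d\bar\Omega^n+\sum_j\iota_j\bar\Omega^{n+2}\Big).
\]
An $(n+1)$-form has degree at least $n+1$, and in degree $n+1$ it has constant coefficients and is exact. Therefore
\begin{equation}\label{low}
\cO_k=0\quad\text{for }k\le n .
\end{equation}

\paragraph{The Buchsbaum-Rim complex.} Let $S$ be a commutative $\R$-algebra and let $\varphi=(\varphi_1,\dots,\varphi_n):S^f\to S^n$ be linear. The Buchsbaum-Rim complex $\mathbf B$ has the terms
\[
B_0=S^n,\qquad B_1=S^f,\qquad B_i=\Lambda^{n+i-1}S^f\otimes\Sym^{i-2}\R^n\quad(i\ge2).
\]
Its first map is $\varphi$, and its second map is the contraction with all of $\varphi_1,\dots,\varphi_n$. The higher maps are $\sum_j(\varphi_j\lrcorner\,)\otimes\partial/\partial t_j$, where $\Sym\R^n=\R[t_1,\dots,t_n]$. Its length is at most $\max(f-n+1,1)$. We need the fact that $\mathbf B$ is exact if $S$ is a field and $\varphi$ is surjective, see \cite{BR} and \cite[Theorem A2.10]{Eis}.

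\paragraph{An acyclicity criterion.} A complex in degrees $\ge0$ is \textbf{acyclic} if its homology vanishes in all degrees $\ge1$. The lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS} implies the following. Consider a complex of finite free modules over a Noetherian local ring, of length at most the depth of the ring. If its homology in degrees $\ge1$ has finite length, then it is acyclic. We use this in a geometric form.

\begin{lemma}\label{acyclic}
Let $\mathbf F$ be a bounded complex of finite free modules, in degrees $\ge0$, over $S=\R[y_1,\dots,y_N]$. For $y\in\C^N$ let $\mathbf F(y)$ be the complex of vector spaces obtained by evaluation at $y$. If $Z_i=\{y:H_i(\mathbf F(y))\ne0\}$ has codimension at least $i$ for all $i\ge1$, then $\mathbf F$ is acyclic.
\end{lemma}

\noindent\emph{Proof.} We may extend scalars to $\C$. The sets $Z_i$ are given by rank conditions and are Zariski closed. Suppose that $\mathfrak p$ is a minimal prime of the support of $\bigoplus_{i\ge1}H_i(\mathbf F)$. Over $S_{\mathfrak p}$, the complex is homotopy equivalent to a minimal free complex. Its length $i$ is the highest degree in which the fiber at $\mathfrak p$ has homology. Thus $V(\mathfrak p)\subset Z_i$, and $i\le\operatorname{ht}\mathfrak p=\operatorname{depth}S_{\mathfrak p}$. The homology in positive degrees has finite length over $S_{\mathfrak p}$. So it vanishes, which is a contradiction. \done

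We apply the lemma first to the complex
\begin{equation}\label{resolution}
\mathbf C:\qquad 0\longrightarrow\cD^r\xrightarrow{\ R(-p)\ }\cD^m\xrightarrow{\ \cP(-p)\ }\cD^m ,
\end{equation}
which has $H_0(\mathbf C)=\cM$ because $\cP(-p)=\cP(p)^T$. By Definition \ref{adm},
\begin{equation}\label{fibers}
H_1(\mathbf C(p))=0\ \text{ if $p$ is not on shell},\qquad H_2(\mathbf C(p))=0\ \text{ if }p\ne0 .
\end{equation}
Hence $\mathbf C$ is a free resolution of $\cM$. In particular, every linear relation with constant coefficients among the $D_J(\cP u)_\alpha$ is a combination of derivatives of the identities $R^*\cP u=0$.

\section{The main result}

We begin with the theorem for any number of derivatives.

\begin{theorem}\label{general}
Let $n\ge4$, let $\cP$ be admissible, and let $F=\cP u+O(2)$ be consistent.
\begin{enumerate}
\item $F$ has an energy-momentum tensor if and only if
\begin{equation}\label{normal}
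MF=E(L)+\sum_{k\ge n+1}N(\omega_k)
\end{equation}
for a multiplier $M$, a series $L=\frac12u\cdot\cP u+O(3)$, and forms $\omega_k\in\Omega^{n+1}$ of degree $k+1$. In this case $MF=E(L)+O(n+1)$.
\item The data in \eqref{normal} can be chosen so that either all $\omega_k$ vanish, or the first nonzero $\omega_k$ has a nonzero class in $\cO_k$. In the second case there are no multiplier $M'$ and series $L'$ with $M'F=E(L')+O(k+1)$.
\end{enumerate}
\end{theorem}

By \eqref{standard} and \eqref{nambucons}, the source form $MF\cdot du\wedge dx$ has conservation laws with the characteristics $u_j$. So both hypotheses of Takens' problem hold for $MF$. If $r=0$, then every class in $\cO_k$ occurs, as the systems $\cP u+N(\omega_k)$ show.

With two derivatives there is no obstruction, and the series converge.

\begin{theorem}\label{two}
Let $n\ge4$, and let $\cP$ be a direct sum of nonzero multiples of Klein-Gordon operators $\Box-\mu$ with $\mu\in\R$, Maxwell operators and linearized Einstein operators. Let
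\begin{equation}\label{twoder}
F_\alpha=A^{ij}_{\alpha\beta}(u)\,u^\beta_{ij}+B^{ij}_{\alpha\beta\gamma}(u)\,u^\beta_iu^\gamma_j+C^i_{\alpha\beta}(u)\,u^\beta_i+V_\alpha(u)
\end{equation}
be a consistent system $F=\cP u+O(2)$ whose coefficients are analytic near $u=0$. Then the following statements are equivalent.
\begin{enumerate}
\item $F$ has an energy-momentum tensor.
\item Near $u=0$ there are an analytic matrix $M(u)$ with $M(0)=1$ and an analytic Lagrangian $L(u,Du)$, polynomial of degree at most two in $Du$, such that $M(u)F=E(L)$.
\end{enumerate}
\end{theorem}

In the first statement the tensor may be a formal series of unbounded differential order. For gravity the conservation law comes for free.

\begin{corollary}\label{gravity}
Let $F$ be consistent and let $\cP$ have a linearized Einstein summand, with corresponding equations $F^{ij}$. Suppose that there is a constant $\kappa\ne0$ such that, for each $j$, the quadratic part of $F^{ij}$ equals $\kappa\eta^{jl}\Theta^i_l$ up to a trivial current. Then $F$ can be brought into the form \eqref{normal}. If $F$ is also as in Theorem \ref{two}, then $M(u)F=E(L)$, and $L$ is invariant up to divergences under formal gauge transformations which deform $\delta u=R\epsilon$.
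\end{corollary}

\noindent\emph{Proof.} Put $t^{ij}=F^{ij}-(\cP u)^{ij}$. The linearized Bianchi identity gives $D_it^{ij}=D_iF^{ij}\in(F)$. After we lower an index and correct the quadratic part by a trivial current, $t/\kappa$ becomes an energy-momentum tensor. So the two theorems apply. If $MF=E(L)$, we put $\delta u=(\cR M^{-1})^*\epsilon=R\epsilon+\dots$ and get $\delta u\cdot E(L)\simeq\epsilon\cdot\cR F=0$. \done

\paragraph{Proof of Theorems \ref{general} and \ref{two}.} Suppose that \eqref{normal} holds, or that $M(u)F=E(L)$ with $M(0)=1$. By \eqref{standard} and \eqref{nambucons}, each homogeneous part of $u_j\cdot MF$ is a divergence, and the quadratic part is $D_i\Theta^i_j$. This gives an energy-momentum tensor. The other assertions are proved in six steps, whose outcomes are displayed in boxes.

\step{Step 1 (the lowest term of an element of $(F)$):}
\result{If $F$ is consistent, then the term of lowest degree of every nonzero element of $(F)$ lies in $(\cP u)$.}
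Let the element be $BF$, with lowest degree $l$, and let $B_d$ be the lowest term of the operator $B$. Then $d+1\le l$. If $d+1=l$, the lowest term of $BF$ is $B_d\cP u$, and we are done.

If $d+1<l$, then $B_d\cP u=0$. This is a polynomial relation among the linear forms $w_\lambda=D_J(\cP u)_\alpha$, where $\lambda=(J,\alpha)$. In a polynomial ring, all relations among linear forms are generated by those with constant coefficients and by the relations $w_\lambda w_\nu-w_\nu w_\lambda=0$. The first kind consists of combinations of $D_IR^*\cP u=0$, and these extend to $D_I\cR F=0$. The second kind extends to $F_\lambda F_\nu-F_\nu F_\lambda=0$, where $F_\lambda=D_JF_\alpha$. So there is an operator $B'$ with lowest term $B_d$ and $B'F=0$. Replacing $B$ by $B-B'$ raises $d$. After finitely many repetitions we have $d+1=l$.

\step{Step 2 (the free system):} The following statements are the core of the proof. They are established in Section 5.
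\result{Let $\cP$ be admissible and $k\ge2$.
\begin{enumerate}
\item[(a)] If $f\in\cA_k^m$ and $u_j\cdot f\in\Div+(\cP u)$ for all $j$, then $f\equiv E(L)+N(\omega)$ with $L$ and $\omega$ of degree $k+1$.
\item[(b)] For $\omega\in\Omega^{n+1}$ of degree $k+1$, we have $N(\omega)\in E(\cA)+(\cP u)$ if and only if the class of $\omega$ in $\cO_k$ is zero.
\item[(c)] Every current $S^i\in\cA_{k+1}$ with $D_iS^i\equiv0$ is trivial.
\item[(d)] If $\phi\in\cA_k^m$ and $\cP\phi\equiv0$, then $\phi\equiv R\epsilon$ with $\epsilon\in\cA_k^r$.
\end{enumerate}}
Statements (c) and (d) say that the free system has no conservation laws of degree $\ge3$ and no symmetries of degree $\ge2$, except trivial ones. Results of this kind are familiar from local BRST cohomology \cite{BBH}. We obtain them together with (a) and (b).

\step{Step 3 (the conservation law in degree $k+1$):}
\result{Let $F$ be consistent, with an energy-momentum tensor $T$. Let $k\ge2$ and $F=\Delta+f+O(k+1)$. Here $f\in\cA_k^m$, and $\Delta=\cP u+O(2)$ is a polynomial of degree less than $k$ with $u_j\cdot\Delta\simeq0$ for all $j$. Then $u_j\cdot f\in\Div+(\cP u)$ for all $j$.}
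Fix $j$. Choose a polynomial current $\tilde T^i=\Theta^i_j+O(3)$ with $D_i\tilde T^i=u_j\cdot\Delta$, and put $S^i=T^i_j-\tilde T^i=O(3)$. Since $D_iT^i_j$ and $u_j\cdot F$ lie in $(F)$, we have
\begin{equation}\label{defect}
D_iS^i-u_j\cdot f\in(F)+O(k+2).
\end{equation}
Suppose that the lowest term $S_l$ of $S$ has degree $l\le k$. Since $u_j\cdot f$ has degree $k+1$, Step 1 gives $D_iS^i_l\equiv0$. By (c), $S^i_l=D_sU^{is}+B^i\cP u$, where all terms have degree $l$. We subtract $D_sU^{is}+B^iF$ from $S^i$. This preserves \eqref{defect} and raises $l$.

Thus we may assume that $S=O(k+1)$. Now Step 1 and \eqref{defect} give $D_iS^i_{k+1}\equiv u_j\cdot f$.

\step{Step 4 (construction of the multiplier):}
\result{A consistent system with an energy-momentum tensor can be brought into the form \eqref{normal}, where each $\omega_k$ is zero or has a nonzero class in $\cO_k$.}
Suppose that a multiplier has already brought $F$ into the form $\Delta+f+O(k+1)$, where $f$ has degree $k$ and $\Delta$ is a sum of Euler-Lagrange expressions and Nambu terms of degree less than $k$. For $k=2$ this holds with $\Delta=\cP u$. The multiplier preserves consistency and the ideal $(F)$, so $T$ is still an energy-momentum tensor. By Step 3 and (a),
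\[
f=E(L_{k+1})+N(\omega_k)+B_{k-1}\cP u ,
\]
where the operator $B_{k-1}$ has coefficients of degree $k-1\ge1$. If the class of $\omega_k$ is zero, then by (b) we can take $\omega_k=0$. By \eqref{low} this applies to all $k\le n$. Now
\[
(1-B_{k-1})F=\Delta+E(L_{k+1})+N(\omega_k)+O(k+1),
\]
and the induction continues. Each homogeneous term of $M=\cdots(1-B_2)(1-B_1)$ involves only finitely many factors. So $M$ is a multiplier, and \eqref{normal} holds.

\step{Step 5 (the obstruction does not depend on choices):}
\result{Let $k\ge2$, and let $F=E(L)+f+O(k+1)$ be consistent, with $E(L)=\cP u+O(2)$ and $f\in\cA_k^m$. Suppose that a series $L'$ satisfies $E(L')=\cP u+O(2)$ and $E(L')\in(F)+O(k+1)$. Then $f\in E(\cA)+(\cP u)$.}
We may assume that $L$ and $L'$ agree in degrees $\le2$. The difference $\lambda=L'-L$ satisfies
\begin{equation}\label{compare}
E(\lambda)-f\in(F)+O(k+1).
\end{equation}
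Suppose that its lowest term $\lambda_{l+1}$ has degree $l+1$ with $2\le l<k$. By Step 1 we have $E(\lambda_{l+1})\equiv0$. The second identity in \eqref{standard} and integration by parts give $\lambda_{l+1}\simeq\phi\cdot\cP u$ with $\phi\in\cA_l^m$. The third identity gives $\cP\phi\equiv E(\lambda_{l+1})\equiv0$. By (d), $\phi=R\epsilon+B\cP u$. Since $R\epsilon\cdot\cP u\simeq0$, we get
\[
\lambda_{l+1}\simeq(B\cP u)\cdot\cP u .
\]
We subtract $(BF)\cdot F$ and a divergence from $L'$, so that $\lambda_{l+1}$ disappears. This preserves \eqref{compare}, because $E((BF)\cdot F)\in(F)$ by \eqref{standard}.

After finitely many repetitions we have $\lambda=O(k+1)$. Then Step 1 gives $f\equiv E(\lambda_{k+1})$.

\medskip
Step 4 proves part 1 of Theorem \ref{general} and the first assertion of part 2. For the last assertion, suppose that $M'F=E(L')+O(k+1)$. We apply Step 5 to the system $MF$, with $f=N(\omega_k)$ for the first nonzero $\omega_k$. By (b) the class of $\omega_k$ is zero, contrary to its choice. This proves Theorem \ref{general}.

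\step{Step 6 (two derivatives):} The following statement completes the proof of Theorem \ref{two}. It is established in Section 6.
\result{If $F$ is as in Theorem \ref{two} and has an energy-momentum tensor, then in Step 4 we can take all $\omega_k=0$ and all $B_{k-1}$ free of derivatives. The resulting series $M(u)$ converges near $u=0$, and $MF=E(L)$ with $L$ as in Theorem \ref{two}.}
\done

\section{Proof of Step 2}

Put $K=k+1\ge3$. We consider $K$ momenta $p_1,\dots,p_K$, with components $p_{a,j}$, and define
\[
P_j=\sum_{a=1}^Kp_{a,j},\qquad S=\cD^{\otimes K}/(P_1,\dots,P_n),\qquad W=\cM^{\otimes K}\otimes_{\cD^{\otimes K}}S .
\]
Tensor products without a subscript are taken over $\R$. The ring $S$ is a polynomial ring. Its complex points form the space
\[
X=\Big\{(p_1,\dots,p_K)\in(\C^n)^K:\sum_ap_a=0\Big\}
\]
of dimension $n(K-1)$.

Let $e_1,\dots,e_K$ be the standard basis of $\R^K$, let $e=\sum_ae_a$, and put $U=\R^K/\R e$. Since $P_j=0$ in $S$, there is a well defined map
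\[
\varphi:S\otimes U\to S^n,\qquad e_a\mapsto p_a .
\]
Let $\mathbf B$ be its Buchsbaum-Rim complex, and let $\mathbf F=\mathbf C^{\otimes K}\otimes_{\cD^{\otimes K}}S$, with $\mathbf C$ as in \eqref{resolution}. We will show that $\mathbf F$ and $\mathbf F\otimes_S\mathbf B$ are acyclic, and then read off (a)--(d).

\step{Step 2.1 (independence of the mass shell conditions):}
\result{Let $H$ be a complex vector space with a nonzero quadratic form, and let $K'\ge2$. In the space of $K'$-tuples in $H$ with sum zero, impose a condition $p_a^2=\mu_a$ on $b$ of the vectors. The resulting set has codimension at least $b-1$. It has codimension at least $b$ if $K'\ge3$, $\dim H\ge3$ and the form is nondegenerate.}
If $b<K'$, we eliminate a vector on which there is no condition. The set becomes a product of $b$ hypersurfaces and of copies of $H$, and it has codimension $b$.

If $b=K'$, we eliminate the last vector. The other conditions define a product $Q$ of $K'-1$ quadrics, which has codimension $b-1$. Under the additional hypotheses, each quadric is irreducible and lies in no affine hyperplane. In particular $Q$ is irreducible. Fix $p_2,\dots,p_{K'-1}$ on their quadrics with a nonzero sum $w$. Then
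\[
(p_1+w)^2=\mu_1+2\,p_1\cdot w+w^2
\]
is not constant on the first quadric. So the last condition lowers the dimension by one.

\step{Step 2.2 (the homology of the fibers):} To a point $y\in X$ we attach three numbers. Let $z$ be the number of momenta which are zero. Let $b$ be the number of momenta which are nonzero and on shell. Let $\rho$ be the dimension of the span of the momenta, which is the rank of $\varphi(y)$. We put
\[
\beta=0\quad\text{if }\rho=n,\qquad\qquad\beta=K-1-\rho\quad\text{if }\rho<n .
\]
\result{The homology of $\mathbf F(y)$ vanishes in degrees above $2z+b$. The homology of $(\mathbf F\otimes_S\mathbf B)(y)$ vanishes in degrees above $2z+b+\beta$.}
The first assertion follows from \eqref{fibers} and the K\"unneth formula. For the second one we have to show that $\mathbf B(y)$ has no homology in degrees above $\beta$.

If $\rho=n$, then $\mathbf B(y)$ is exact. If $\rho<n\le K-1$, then $\mathbf B$ has length $K-n\le\beta$. If $K-1<n$, then $\mathbf B$ consists of the single map $\varphi$. In this case $\varphi(y)$ has a kernel only if $\rho<K-1$, that is, only if $\beta\ge1$.

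\step{Step 2.3 (the dimension count):}
\result{The set of points of $X$ with given values of $z,b,\rho$ has codimension at least $2z+b+\beta$.}
There are finitely many ways to choose which momenta vanish, which ones are on shell, and on which shell they lie. We fix such a choice. Let $K'=K-z$ be the number of nonzero momenta. The value $K'=1$ is impossible, because the momenta add up to zero.

\emph{Case $K'\ge3$ and $\rho=n$.} By Step 2.1 the set has dimension at most $n(K'-1)-b$. So its codimension is at least $nz+b$, and $\beta=0$.

\emph{Case $K'\ge3$ and $\rho<n$.} We count pairs consisting of a linear hyperplane $H\subset\C^n$ and a $K'$-tuple in $H$ which has sum zero and satisfies the $b$ conditions.

The hyperplanes on which $p^2$ is nondegenerate form a family of dimension $n-1$. Since $\dim H\ge3$, Step 2.1 shows that each of them contains a set of such tuples of dimension at most $(n-1)(K'-1)-b$. The other hyperplanes are tangent to the null cone and form a family of dimension $n-2$. The form $p^2$ is still nonzero on them, so the bound for the tuples is larger by one. In both cases the pairs have dimension at most $(n-1)K'-b$.

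A tuple of rank $\rho$ lies in a family of hyperplanes of dimension $n-1-\rho$. Hence the codimension in $X$ is at least
\[
n(K-1)-\big[(n-1)K'-b-(n-1-\rho)\big]=(n-1)z+b+(K-1-\rho).
\]
This is at least $2z+b+\beta$.

\emph{Case $K'=2$.} Here $z=K-2\ge1$, $\rho=1$ and $\beta=z$. By Step 2.1 the codimension is at least $nz+b-1$. This is at least $3z+b$, because $(n-3)z\ge1$.

\emph{Case $K'=0$.} The set is a point, of codimension $n(K-1)\ge4K-4$. We have $2z+b+\beta=3K-1$, and $4K-4\ge3K-1$ because $K\ge3$.

\step{Step 2.4 (acyclicity):} By Steps 2.2 and 2.3, Lemma \ref{acyclic} applies to $\mathbf F$ and to $\mathbf F\otimes_S\mathbf B$. So both are acyclic. In particular $\mathbf F$ is a resolution of $W$. Since $\mathbf B$ is a bounded complex of free modules, $W\otimes_S\mathbf B$ has the same homology as $\mathbf F\otimes_S\mathbf B$. We obtain the following.
\result{The complex $\mathbf F$ is acyclic, and the sequence
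\begin{equation}\label{BRW}
(W\otimes\Lambda^{n+2}U)^n\longrightarrow W\otimes\Lambda^{n+1}U\longrightarrow W\otimes U\longrightarrow W^n
\end{equation}
is exact at its two middle terms.}

\step{Step 2.5 (proof of (c) and (d)):} The symmetric group $\mathfrak S_K$ permutes the factors of $\cM^{\otimes K}$. Its coinvariants are $\Sym^K\cM=\cA_K/(\cP u)$, and multiplication by $P_j$ induces $D_j$. Taking coinvariants of a finite group is exact in characteristic zero.

The complex $\mathbf C^{\otimes K}$ is a free resolution of $\cM^{\otimes K}$. Therefore the homology of $\mathbf F$ is $\operatorname{Tor}^{\cD^{\otimes K}}(\cM^{\otimes K},S)$, which is the Koszul homology of $P_1,\dots,P_n$ on $\cM^{\otimes K}$. The vanishing of $H_1$ says that $P_iS^i=0$ implies $S^i=P_lU^{il}$ with $U^{il}=-U^{li}$. Passing to coinvariants gives (c).

Next we eliminate $p_1=-(p_2+\dots+p_K)$, so that $S=\cD^{\otimes k}$. The last $k$ factors of $\mathbf F$ form a free resolution of $Y=\cM^{\otimes k}$. On $Y$, the element $-p_1$ acts as the total derivative $D$. Hence $\mathbf F$ has the same homology as
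\[
Y^r\xrightarrow{\ R(D)\ }Y^m\xrightarrow{\ \cP(D)\ }Y^m .
\]
This complex is thus exact in the middle. Passing to the coinvariants of $\mathfrak S_k$ gives (d).

\step{Step 2.6 (proof of (a) and (b)):} Let $\cG^s$ be the part of degree $K$ of
\[
\bar\Omega^s\Big/\Big(d\bar\Omega^{s-1}+\sum_iD_i\bar\Omega^s\Big),
\]
where $\bar\Omega^{-1}=0$. By \eqref{cartan}, the $\iota_j$ induce maps $\cG^s\to\cG^{s-1}$. We define a map from $\cM^{\otimes K}\otimes\Lambda^s\R^K$ to $\bar\Omega^s$ by
\begin{equation}\label{dictionary}
y_1\otimes\dots\otimes y_K\otimes(e_{a_1}\wedge\dots\wedge e_{a_s})\longmapsto
\Big(\prod_{c\ne a_1,\dots,a_s}y_c\Big)\,dy_{a_1}\wedge\dots\wedge dy_{a_s}.
\end{equation}
It identifies the coinvariants of $\mathfrak S_K$ with $\Sym^{K-s}\cM\otimes\Lambda^s\cM$, the part of degree $K$ of $\bar\Omega^s$. Under this map, $d$ corresponds to the wedge product with $e$, and $D_j$ to multiplication by $P_j$. The operator $\iota_j$ corresponds to the contraction with the linear form $e_a\mapsto p_{a,j}$.

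Since $\Lambda^sU=\Lambda^s\R^K/(e\wedge\Lambda^{s-1}\R^K)$, the coinvariants of $W\otimes\Lambda^sU$ are $\cG^s$. The maps in \eqref{BRW} are equivariant. So we get an exact sequence
\begin{equation}\label{BRG}
(\cG^{n+2})^n\xrightarrow{\ \sum_j\iota_j\ }\cG^{n+1}\xrightarrow{\ \iota_n\cdots\iota_1\ }\cG^1\xrightarrow{\ (\iota_1,\dots,\iota_n)\ }(\cG^0)^n .
\end{equation}
By \eqref{cartan}, the cokernel of its first map is $\cO_k$.

It remains to interpret $\cG^1$. For $f\in\cA_k^m$ we claim that
\begin{equation}\label{G1}
[f\cdot du]=0\ \text{ in }\cG^1\quad\Longleftrightarrow\quad f\in E(\cA)+(\cP u).
\end{equation}
The implication from right to left holds because $E(L)\cdot du-dL\in\sum_iD_i\Omega^1$. Conversely, suppose that the class is zero. Then in $\Omega^1$ we can write
\[
f\cdot du=dL+D_i\theta^i+\sum_\lambda w_\lambda\theta^\lambda+\sum_\lambda c^\lambda dw_\lambda ,
\]
where the $w_\lambda$ are the linear forms $D_J(\cP u)_\alpha$. Since $c\,dw=d(cw)-w\,dc$, the last sum can be absorbed into the other terms. Applying $\cI$ gives $f\equiv E(L)$, which proves \eqref{G1}.

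Finally we have
\[
\iota_j[f\cdot du]=[u_j\cdot f],\qquad \iota_n\cdots\iota_1[\omega]=[N(\omega)\cdot du].
\]
Thus (a) is the exactness of \eqref{BRG} at $\cG^1$, and (b) is its exactness at $\cG^{n+1}$. \done

\section{Proof of Step 6}

Let $\cP_0$ be obtained from $\cP$ by setting all $\mu$ equal to zero. It is admissible and homogeneous of weight two. Hence Step 2 holds for $\cP_0$, and it holds in each weight separately. The form \eqref{twoder} means that all monomials of $F$ have weight at most two.

\step{Step 6.1 (terms of highest weight):}
\result{The part of highest weight of an element of $(\cP u)$ lies in $(\cP_0u)$.}
For the scalar fields $u^\alpha$, the linear forms $D_J\Box u^\alpha$ are linearly independent. We complete them to a basis of all linear forms, using elements of pure weight and including the jet variables of the gauge fields. Now we replace $D_J\Box u^\alpha$ by $D_J(\Box-\mu_\alpha)u^\alpha$ and fix the other basis elements. This substitution changes a polynomial only by terms of lower weight, so it is an automorphism of $\cA$. It maps the homogeneous ideal $(\cP_0u)$ onto $(\cP u)$, and the assertion follows.

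\step{Step 6.2 (statement (a) with a bound on the weight):}
\result{Let $k\ge2$, and let $f\in\cA_k^m$ have weight at most two. Suppose that $u_j\cdot f\in\Div+(\cP u)$ for all $j$. Then $f=E(L)+B(u)\cP u$, where $B(u)$ is a matrix of homogeneous polynomials of degree $k-1$ in the undifferentiated fields.}
Let $w\le2$ be the highest weight in $f$, and write $u_j\cdot f\equiv D_iS^i_j$ with $S^i_j\in\cA_{k+1}$.

Suppose that the highest weight in $S_j$ exceeds $w$. By Step 6.1, the part of $S_j$ of highest weight is conserved modulo $(\cP_0u)$. By (c) it has the form $D_lU^{il}+B^i\cP_0u$. Subtracting $D_lU^{il}+B^i\cP u$ lowers the weight of $S_j$. So we may assume that $S_j$ has weight at most $w$.

Let $f^{(w)}$ be the part of $f$ of weight $w$. Step 6.1 now gives $u_j\cdot f^{(w)}\in\Div+(\cP_0u)$. We apply (a) and keep the terms of weight $w$. Nambu terms have weight at least $n>w$, so
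\[
f^{(w)}=E(L^{(w)})+B\cP_0u .
\]
Here $B$ has weight $w-2$. Thus $B=0$ if $w<2$, and $B$ is free of derivatives if $w=2$. The difference $f-E(L^{(w)})-B\cP u$ has weight less than $w$ and satisfies the same hypothesis as $f$. The assertion follows by induction on $w$.

\step{Step 6.3 (the formal multiplier):} We carry out Step 4 with Step 6.2 in place of (a). The factors $1-B_{k-1}(u)$ contain no derivatives, so after each factor the system still has weight at most two. Therefore Step 6.2 can be used in every degree.
\result{There is a matrix $M(u)$ of formal power series in $u$, with $M(0)=1$, such that $MF$ is the Euler-Lagrange expression of a series.}

\step{Step 6.4 (convergence):} We normalize the coefficients in \eqref{twoder} so that $A^{ij}=A^{ji}$ and $B^{ij}_{\alpha\beta\gamma}=B^{ji}_{\alpha\gamma\beta}$. The corresponding coefficients of $G=MF$ are $a^{ij}=MA^{ij}$ and $b^{ij}=MB^{ij}$, where $M$ acts on the first index.

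Since $G$ is variational, $\ell_G=\ell_G^*$. We compare the coefficients of $D_i$ on both sides and take the terms which are linear in $u^\gamma_j$. This gives the Helmholtz condition
\begin{equation}\label{helm}
\frac{\partial a^{ij}_{\beta\alpha}}{\partial u^\gamma}=b^{ij}_{\alpha\beta\gamma}+b^{ij}_{\beta\alpha\gamma}.
\end{equation}
It expresses all products $(\partial M/\partial u^\gamma)A^{ij}$ linearly in terms of $M$, with analytic coefficients.

The components of $\cP_0u$ are linearly independent over $\R$. Indeed, all relations among their derivatives are generated by $R^*$, which is homogeneous of order one. Therefore the matrix obtained by writing all $A^{ij}(u)$ side by side has rank $m$ at $u=0$. It has an analytic right inverse near $u=0$. So \eqref{helm} implies
\[
\frac{\partial M}{\partial u^\gamma}=\Lambda_\gamma(u)\,M ,
\]
where the $\Lambda_\gamma(u)$ are linear maps on the space of matrices which depend analytically on $u$.

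Consider the linear initial value problem
\[
\frac{\partial\tilde M}{\partial t}=u^\gamma\Lambda_\gamma(tu)\,\tilde M,\qquad\tilde M(0,u)=1 .
\]
For small complex $u$ and $|t|<2$ it has a holomorphic solution. The formal series $M(tu)$ solves the same problem, and the problem determines all Taylor coefficients. Hence $M(u)=\tilde M(1,u)$ converges.

Now $G$ is analytic and has weight at most two. The same is true for
\[
L=\int_0^1u\cdot G(tu,tDu,tD^2u)\,dt .
\]
By the second identity in \eqref{standard}, $E(L)=G$ holds in each degree, and so it holds near $u=0$. The second derivatives occur in $L$ linearly, with coefficients which depend only on $u$. One integration by parts removes them and leaves a first order Lagrangian which is polynomial of degree at most two in $Du$. \done

\section{Open problems and conclusion}

For the systems considered here, the question of \cite[Section 7]{Daf} has the following answer. Conservation of energy and momentum always produces a source form with the characteristics $u_j$. For the two-derivative systems of Theorem \ref{two} it produces a Lagrangian. In general it produces a Lagrangian up to degree $n$, and from degree $n+1$ on the obstructions lie in the spaces $\cO_k$. By Proposition \ref{counter}, they can rule out every equivalent Lagrangian.

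Several questions remain. Theorem \ref{general} concerns formal series, and the differential order of $M$ may grow with the degree. We have proved convergence only in the setting of Theorem \ref{two}. It would be interesting to know when a system of finite order with more derivatives has a multiplier of finite order.

The condition $n\ge4$ is used in Step 2.3, both for the hyperplane sections of the mass shell and for the case $K'=2$. Reducible gauge symmetries are excluded by Definition \ref{adm}. These are the situations in which the so-called third way theories have been found, namely gravity and gauge fields in three dimensions \cite{BHMRT,AST} and $p$-form fields \cite{BDT}. One should expect further exceptional terms there, and the homology of the complexes in Section 5 is a natural place to look for them.

For gauge fields, we have not determined which classes in $\cO_k$ extend to systems which are consistent in all degrees. We have also not treated anticommuting fields or expansions around curved backgrounds.

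\section{Appendix}

\paragraph{Proof of Proposition \ref{counter}.} The system \eqref{example} is $F=\cP u+N(\omega)$, where $\cP=\operatorname{diag}(\Box-\mu_a)$ and $\omega=u^0du^1\wedge\dots\wedge du^{n+1}$. Suppose that $E(L')=BF$ and $F=B'E(L')$ for a series $L'$ and operators $B,B'$.

Comparing linear terms gives $B'_0B_0\cP=\cP$. So $B_0$ is invertible over $\cD$. The operator $\cP'=B_0\cP$ is the linear part of an Euler-Lagrange expression and is therefore self-adjoint. It is admissible with $r=0$, and $(\cP'u)=(\cP u)$. We apply Step 5 with $k=n+1$ to the system
\[
B_0F=\cP'u+B_0N(\omega).
\]
This gives $B_0N(\omega)\in E(\cA)+(\cP u)$. By \eqref{G1} and integration by parts,
\begin{equation}\label{vanish}
[N(\omega)\cdot d(B_0^*u)]=0\quad\text{in $\cG^1$, with }K=n+2 .
\end{equation}

The module $\cM$ is the direct sum of the modules $\cD/(p^2-\mu_a)$, generated by the $u^a$. Self-adjointness gives $\cP B_0^*=B_0\cP$. Hence the element $(B_0^*u)^a$ of $\cM$ is annihilated by $p^2-\mu_a$. Since the $\mu_a$ are distinct, $p^2-\mu_a$ is invertible on the other summands. So $(B_0^*u)^a=c_a(D)u^a$ in $\cM$ for some polynomial $c_a$. These elements generate $\cM$, because $B_0^*$ is invertible. Therefore $c_a$ has no zero on the complex quadric $p^2=\mu_a$.

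The form in \eqref{vanish} is linear in each of the $n+2$ fields. By \eqref{dictionary}, this part of $\cG^1$ is $W_0\otimes U$, where
\[
W_0=\R[p_0,\dots,p_{n+1}]\Big/\Big(p_a^2-\mu_a,\ \sum_ap_a\Big).
\]
The class in \eqref{vanish} is $\sum_aA_ae_a$ with
\[
A_0=0,\qquad A_a=\pm\,c_a(p_a)\det(p_1,\dots,\widehat{p_a},\dots,p_{n+1})\quad(a\ge1).
\]
It vanishes only if all $A_a$ are equal in $W_0$. In particular we must have $A_{n+1}=0$.

Choose linearly independent complex vectors $p_1,\dots,p_n$ on their quadrics, such that their sum $w$ satisfies $w^2\ne0$. Both conditions hold generically. The affine hyperplane $2\,p\cdot w=\mu_0-\mu_{n+1}-w^2$ meets the complex quadric $p^2=\mu_{n+1}$. Let $p_{n+1}$ be a point of the intersection, and put $p_0=-w-p_{n+1}$. Then $p_0^2=\mu_0$, so we have found a complex point of $W_0$. At this point $A_{n+1}\ne0$, which is a contradiction. \done

\end{document}
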